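\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{The Weibull tail of the critical fluctuations \\
-- a proof by field scanning in the two-dimensional XY-model --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the response of the 2D XY-model to a magnetic field determines
the tail of its zero-field magnetization, uniformly in the system size. This
excludes a double-exponential tail at every positive temperature. Using recent
results on a box with aligned boundary spins, we then obtain the complete
asymptote $\kappa z^{15}\exp(-\lambda z^{16})$ of every scaling function of the
critical periodic system, and the critical isotherm $B[h\ln(1/h)]^{1/15}$.
\end{abstract}
\maketitle

\subparagraph*{Introduction. --}
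At a critical point the order parameter $m$ does not self-average, and the ratio
$z=m/\av m$ keeps a non-trivial probability density $\Phi(z)$ in a large system.
Scaling arguments relate the tail of $\Phi$ to the exponent $\delta$ of the
critical isotherm \cite{BG}. Paredes and Botet \cite{PB} proposed to read this
tail from the response to a magnetic field. For the 2D XY-model at the
Berezinskii-Kosterlitz-Thouless (BKT) point, their simulations disagreed with a
double-exponential decay, and led them to the approximation:
\begin{equation}
\Phi(z)\propto\exp(b_1z^2-\lambda z^{16})~. \label{old}
\end{equation}

Here we make the scanning rigorous for the lattice model, and carry it far
enough to find the prefactor. The main result is that every scaling function at
the BKT point satisfies:
\begin{equation}
\Phi(z)\sim\kappa\,z^{15}\exp(-\lambda z^{16})~,\qquad z\to\infty~, \label{main}
\end{equation}
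where $\sim$ means that the ratio tends to 1. We also determine the decay rate
in the whole range $\av m\ll m\ll1$, where a logarithmic correction appears.
These results take as inputs theorems from recent preprints
\cite{Field,Center,Low}, stated below. Our general scanning formula, and the
failure of the double exponential, need only classical results.

\subparagraph*{Former results on the tail. --}
The generalized Gumbel form, with its double-exponential tail, comes from the
low-temperature spin-wave theory \cite{Bram}. A power-law prefactor of the
critical tail was conjectured by Bruce for Ising systems \cite{Bruce}. Its
$O(n)$ version is supported by large-$n$ and perturbative calculations
\cite{BDR}, and predicts the power $z^\delta$ for the modulus of a two-component
magnetization. Recent studies of such tails include \cite{Recent}.

For the planar Ising model, the tail exponent 16 was proved in \cite{CGN} and
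the existence of the isotherm amplitude in \cite{CJN}. The asymptotic density is
the subject of \cite{Ising}. For the imaginary exponential of a log-correlated
Gaussian field, the tail is known on the logarithmic scale \cite{LSZ,JSW}. The
lattice XY spins converge to such an exponential in a box with aligned boundary,
in zero field \cite{Field,Low}. This convergence does not cover periodic
boundaries, or deviations which grow with the size. We know of no former proof
of the exponent 16 for the periodic lattice model, nor of the prefactor in
\eqref{main}.

\subparagraph*{The model and the two statements. --}
The spins ${\bf S}_x=(S_x^\parallel,S_x^\perp)=(\cos\theta_x,\sin\theta_x)$
occupy the $N=L^2$ sites of a square torus, $L\ge3$. Their weight is
$e^{-\cal H}$, with:
\[
{\cal H}=-\beta\sum_{<x,y>}\cos(\theta_x-\theta_y)-h\sum_x\cos\theta_x~.
\]
We write ${\bf M}(g)=\sum_xg_x{\bf S}_x$, ${\bf M}={\bf M}(1)$ and
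$m=|{\bf M}|/N$. In zero field, $m$ has mean $\av m_L$, density $P_L$, and tail
$Q_L(s)={\rm Prob}(m\ge s)$. The response to the field is described by:
\[
Z_L(h)=\av{e^{hM^\parallel}}_{h=0}~,\qquad F_L=\ln Z_L~,\qquad \mu_L=F_L'/N~.
\]
In infinite volume we put $\mu=\lim\mu_L$, $f(h)=\int_0^h\mu$, and
$I(s)=\sup_{h\ge0}[hs-f(h)]$. Fix $s_0\in(0,1)$. The positive constants $c,C$
may depend on $\beta$ and $s_0$, and may change from line to line.

\medskip\noindent{\bf Theorem 1.} {\it For every $\beta>0$, $L\ge3$ and
$0\le s\le s_0$,
\begin{equation}
\big|\ln Q_L(s)+NI(s)\big|\le C\ln\big(2+NI(s)\big)~. \label{scan}
\end{equation}
Moreover, $Q_L(z\av m_L)\ge\exp(-Cz^C)$ for $1\le z\le s_0/\av m_L$.}
\medskip

Since $\av m_L\to0$ \cite{Mermin}, no limit law of $m/\av m_L$ has a
double-exponential tail, at any positive temperature.

\paragraph*{The input from the aligned box. --}
Let $\Lambda_n=\{x\in\mathbb Z^2:|x|_\infty<n\}$, with $\theta=0$ outside. Let
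$\cal L$ be the positive Dirichlet graph Laplacian of $\Lambda_n$, and
$G_n={\cal L}^{-1}$. For a stiffness $K\ge2/\pi$, put:
\[
\Delta=\frac1{4\pi K}~,\qquad \delta=\frac2\Delta-1~,\qquad p=1+\frac1\delta~,
\qquad \rho_n(x)=e^{[G_n(0,0)-G_n(x,x)]/2K}~.
\]
Let $\Theta$ be the Gaussian field on $D=(-1,1)^2$ with Dirichlet covariance
$(-K\nabla^2)^{-1}$. Let $V={:}e^{i\Theta}{:}$ be its Wick exponential,
normalized to have mean 1 \cite{JSW}. The input is the following property.

\medskip\noindent $(S)$ {\it There are $K\ge2/\pi$ and numbers $a_n>0$, with
$a_{n'}/a_n\to r^{-\Delta}$ whenever $n\to\infty$ and $n'/n\to r\in(0,\infty)$,
such that in zero field:
\[
V_n(\varphi)\equiv\frac1{n^2a_n}\sum_{x\in\Lambda_n}
\frac{\varphi(x/n)}{\rho_n(x)}\,e^{i\theta_x}\longrightarrow V(\varphi)~,
\qquad\varphi\in C_c^\infty(D)~,
\]
jointly in law and with second moments.}
\medskip

At the BKT point, $(S)$ holds with $K=2/\pi$, so $\delta=15$, and $a_n$ is the
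magnetization at the center of the box. The convergence is the main theorem of
\cite{Field}. The main theorem of \cite{Center} is:
\begin{equation}
a_n\sim a_\star\,n^{-1/8}(\ln n)^{1/16}~,\qquad 0<a_\star<\infty~. \label{center}
\end{equation}
Both rest on companion manuscripts cited there. For all large enough $\beta$,
$(S)$ is the spin-field theorem of \cite{Low}, with $K/\beta\to1$ as
$\beta\to\infty$ and $a_n\propto e^{-G_n(0,0)/2K}$. We set $h_n=1/(n^2a_n)$.

\medskip\noindent{\bf Theorem 2.} {\it Let $(S)$ hold at the inverse
temperature $\beta$.

(a) There is $\omega\in(0,\infty)$ such that $\mu(h_n)\sim\omega a_n$. The
function $\mu$ is regularly varying at 0, with index $1/\delta$.

(b) Let $s\to0$ and $s/\av m_L\to\infty$, and define $h$ by $\mu_L(h)=s$. Then:
\begin{equation}
P_L(s)\sim\sqrt\delta\;Nh\;e^{F_L(h)-Nhs}~. \label{local}
\end{equation}

(c) Every sequence $L\to\infty$ has a subsequence along which
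$\av m_LP_L(z\av m_L)$ converges locally uniformly to a probability density
$\Phi(z)$. For every such limit there are $\kappa,\lambda\in(0,\infty)$ with:
\begin{equation}
\Phi(z)\sim\kappa\,z^\delta\exp(-\lambda z^{\delta+1})~,\qquad z\to\infty~.
\label{weibull}
\end{equation}}

We first bound the finite-size correction to $Nh\mu_L$ by a constant, which
leads to Theorem 1. Under $(S)$ we then show that its scaling limit is
integrable with respect to $dh/h$. This integrability fixes the power in
\eqref{weibull}.

\subparagraph*{Scanning at any temperature. --}
We use three classical facts, valid on finite graphs with non-negative couplings
and non-negative site-dependent fields. {\em Pinning} a set $A$ means imposing
$\theta=0$ on it, which is the limit of infinite fields on $A$.

$\bullet$ The means $\av{S_x^\parallel}$ and $\av{{\bf S}_x\cdot{\bf S}_y}$ are
non-negative, and non-decreasing in each coupling and field \cite{Ginibre}. In
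particular, $S_x^\parallel$ and $S_y^\parallel$ have non-negative covariance.

$\bullet$ The transverse correlation $\chi_{xy}=\av{S_x^\perp S_y^\perp}$ is
non-negative, and non-increasing in each field \cite{Transverse}.

$\bullet$ In zero field and for $g\ge0$, the Lee-Yang theorem gives
$\av{e^{\zeta M^\parallel(g)}}=\prod_j(1+\zeta^2/\alpha_j^2)$ with $\alpha_j>0$
\cite{LY}. For real $\zeta$ this is at most
$\exp[\zeta^2\av{M^\parallel(g)^2}/2]$.

The natural scanning variables are:
\begin{equation}
u_L(h)=Nh\mu_L(h)=\sum_j\frac{2h^2}{h^2+\alpha_j^2}~,\qquad u(h)=Nh\mu(h)~.
\label{u}
\end{equation}
The function $\mu_L$ increases by convexity of $F_L$, and $\mu_L/h$ decreases by
\eqref{u}. Also, $F_L$ is analytic in the right half-plane, and termwise
comparison with \eqref{u} gives:
\begin{equation}
|\partial_\zeta F_L(h\zeta)|\le C_\zeta\,u_L(h)~, \label{analytic}
\end{equation}
with $C_\zeta$ locally bounded on $\re\zeta>0$.

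\paragraph*{The influence of the boundary. --}
Pin a set $A$ of the torus, in a uniform field $h>0$. For $x\notin A$, define
the defect in the usual Ward identity:
\[
b_x^A=\av{S_x^\parallel}^A-h\sum_y\chi_{xy}^A~.
\]
By the first two facts, $b_x^A$ is non-decreasing in $A$. For real $g$ vanishing
on $A$, put $\partial_g=\sum_xg_x\partial/\partial\theta_x$ and
$W=\partial_g{\cal H}$. Integration by parts and differentiation give:
\begin{equation}
\av{WX}=\av{\partial_gX}~,\qquad
\partial_gW=\beta\sum_{<x,y>}(g_x-g_y)^2\cos(\theta_x-\theta_y)+hM^\parallel(g^2)~.
\label{parts}
\end{equation}
The choice $g=1$ off $A$ and $X=S_x^\perp$ yields
$b_x^A=\beta\sum_{a\in A}\sum_{y\sim a}\chi_{xy}^A$, where $y$ runs over the
neighbors of $a$. As $\chi^A$ is non-increasing in $A$, we find:
\begin{equation}
b_x^\emptyset=0~,\qquad 0\le b_x^{A\cup A'}\le b_x^A+b_x^{A'}~. \label{sub}
\end{equation}
In particular $\mu_L=h\sum_y\chi_{xy}^\emptyset\ge h\sum_y\chi_{xy}^A$. So the
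pinned system bounds the periodic one from {\em both} sides:
\begin{equation}
\av{S_x^\parallel}^A-b_x^A\le\mu_L(h)\le\av{S_x^\parallel}^A~. \label{sandwich}
\end{equation}

To bound the gap we follow Mermin's classical form of the Bogoliubov inequality
\cite{Mermin}. Write $\|\nabla g\|^2=\sum_{<x,y>}(g_x-g_y)^2$. By \eqref{parts},
\[
0\le\av{[W-hM^\perp(g)]^2}\le\beta\|\nabla g\|^2-h\av{M^\parallel(g^2)}
+h^2\sum_{x,y}g_xg_y\chi^A_{xy}~.
\]
Since $\chi^A\ge0$ and $2g_xg_y\le g_x^2+g_y^2$, this implies:
\begin{equation}
h\sum_xg_x^2\,b_x^A\le\beta\|\nabla g\|^2~. \label{hardy}
\end{equation}

Now let $A$ be the complement of $\Lambda_n$ in a torus of side $L\ge2n$. The
pinned system does not depend on $L$. We write $b_n(x)$ for its defect, and
$b_n=b_n(0)$. Put $\phi(x)=\cos(\pi x_1/2)\cos(\pi x_2/2)$. The function
$g_x=\phi(x/n)$ is the ground state of $\cal L$. Its eigenvalue $\varepsilon_n$
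satisfies $4\le n^2\varepsilon_n\le\pi^2/2$, and $\sum g_x^2=n^2$. Hence
\eqref{hardy} gives $\min_xb_n(x)\le\pi^2\beta/(2hn^2)$.

By \eqref{sandwich}, the sequence $\mu_L(h)$ is then Cauchy, and its limit $\mu$
also obeys \eqref{sandwich} for every box. Taking
$n=\lfloor L/2\rfloor\ge L/3$, we obtain for all $L$ and $h$:
\begin{equation}
|u_L(h)-u(h)|\le45\beta~,\qquad |F_L(h)-Nf(h)|\le C\ln(2+u(h))~. \label{size}
\end{equation}
For the second bound, note that $\mu$ and $\mu_L$ are non-decreasing. Thus
$|u_L(h')-u(h')|\le\min\{C,(h'/h)(u(h)+C)\}$ for $h'\le h$, and we integrate
against $dh'/h'$.

We shall also need, with $d(x)=n-|x|_\infty$:
\begin{equation}
\tfrac14\,b_{d(x)}\le b_n(x)\le b_{d(x)}~. \label{depth}
\end{equation}
The upper bound holds because $x+\Lambda_{d(x)}\subset\Lambda_n$. For the lower
bound, pin the four lattice lines at distance $d(x)$ from $x$ in a large torus.
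They isolate $x+\Lambda_{d(x)}$, so the defect at $x$ is $b_{d(x)}$. By
\eqref{sub} and symmetry, each line alone gives at least a quarter of it. One of
these lines lies outside $\Lambda_n$, and monotonicity in $A$ concludes.

\paragraph*{The susceptibility. --}
Fix $h_0$ so large that an isolated spin in the field $h_0$ has magnetization
above $s_0$. Then $\mu_L(h_0)$ and $\mu(h_0)$ exceed $s_0$. We claim that some
$\gamma>0$, independent of $L$, satisfies:
\begin{equation}
\gamma\mu_L(h)\le h\mu_L'(h)\le\mu_L(h)~,\qquad 0<h\le h_0~. \label{susc}
\end{equation}
By \eqref{u}, $h\mu_L'/\mu_L$ is a weighted mean of the numbers
$1-2h^2/(h^2+\alpha_j^2)$, which lie in $[1-u_L,1]$. Only the lower bound for
$u_L>1/2$ remains to be proved.

In that case, $\ell=\max\{1,\lfloor(18h\mu_L)^{-1/2}\rfloor\}$ satisfies
$\ell\le L/3$ and $c\le\ell^2h\mu_L\le C$. Place $\lfloor L/2\ell\rfloor^2$
translates of $\Lambda_\ell$ at spacing $2\ell$, so that no bond joins two of
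them. Let $g_j$ be the ground state of the $j$-th one, extended by zero. Put
$\partial_j=\partial_{g_j}$, $W_j=\partial_j{\cal H}$ and
$\Psi_j=W_j^2-\partial_jW_j$.

Two integrations by parts give $\av{\Psi_jX}=\av{\partial_j^2X}$. Therefore the
$\Psi_j$ are centered and mutually orthogonal, and
$\av{\Psi_jM^\parallel}=-\ell^2\mu_L$. From
$\av{W_j^4}=3\av{W_j^2\partial_jW_j}$ we get
$\|W_j^2\|_2\le3\|\partial_jW_j\|_2$, where $\|\cdot\|_2$ is the root mean
square. Non-negativity of the covariances gives
${\rm Var}\,M^\parallel(g_j^2)\le\ell^2\mu_L'\le\ell^2\mu_L/h$. So, by
\eqref{parts},
\[
\|\Psi_j\|_2\le4\|\partial_jW_j\|_2\le2\pi^2\beta
+4\big[(\ell^2h\mu_L)^2+\ell^2h\mu_L\big]^{1/2}\le C~.
\]
Bessel's inequality now proves \eqref{susc}:
\[
N\mu_L'={\rm Var}\,M^\parallel\ge c\,\frac N{\ell^2}\,(\ell^2\mu_L)^2
\ge c\,\frac{N\mu_L}h~.
\]
By integration, for $h'\le h\le h_0$:
\begin{equation}
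\mu_L(h')\le(h'/h)^\gamma\mu_L(h)~,\qquad
u_L(h)-F_L(h)\ge\frac\gamma{1+\gamma}\,u_L(h)~. \label{growth}
\end{equation}
The same bounds hold for $\mu$, $u$ and $Nf$. The function $\mu$ is continuous,
and $\mu(0+)=0$.

\paragraph*{Proof of Theorem 1. --}
Let $0<s\le s_0$. For the upper bound choose $h$ with $\mu(h)=s$, so that
$NI(s)=u-Nf(h)\ge cu$. The direction of $\bf M$ is uniform in zero field, hence:
\[
Z_L(h)\ge Q_L(s)\int_0^{2\pi}e^{u\cos\vartheta}\frac{d\vartheta}{2\pi}
\ge c\,(1+u)^{-1/2}e^u\,Q_L(s)~.
\]
With \eqref{size}, this gives the upper bound on $Q_L$ in \eqref{scan}.

For the lower bound choose instead $h$ with $\mu_L(h)=s$. In this field,
$X=hM^\parallel-u_L$ is centered, with variance $\sigma^2\in[\gamma u_L,u_L]$.
By \eqref{analytic} and Cauchy's estimates,
$\ln\av{e^{ikX}}=-\sigma^2k^2/2+O(\sigma^2|k|^3)$ for $|k|\le1$. We apply
Esseen's smoothing inequality \cite{Feller} on a small fixed interval of $k$. It
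shows that the distribution function of $X$ is within $C/\sigma$ of the Gaussian
one. So there are constants $C_1,U$ such that $0\le X\le C_1$ has probability at
least $1/\sigma$ when $u_L\ge U$. Removing the field, we get:
\begin{equation}
Q_L(s)\ge c\,u_L^{-1/2}\,e^{-(u_L-F_L(h))}~. \label{lower}
\end{equation}
By \eqref{growth}, \eqref{size} and the definition of $I$,
\[
cu_L\le u_L-F_L(h)\le NI(s)+C\ln(2+u_L)~.
\]
Thus $u_L\le C(1+NI(s))$, and \eqref{lower} gives the lower bound in
\eqref{scan}.

If $u_L<U$, raise $h$ until $u_L=U$. Then \eqref{lower} and the monotonicity of
$Q_L$ give $Q_L(s)\ge c$, which is enough. The raised field is below $h_0$
except for finitely many $L$, and for these we use $Q_L(s_0)>0$. In every case
$Q_L(s)\ge e^{-C(1+u_L)}$.

Finally, define $h_*$ by
$h_*^{-2}=\av{(M^\parallel)^2}_{h=0}=\sum_j2/\alpha_j^2$. Then \eqref{u} gives
$2/3\le u_L(h_*)\le1$. The Lee-Yang bound controls the fourth moment of $\bf M$,
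so H\"older's inequality gives $c\le Nh_*\av m_L\le\sqrt2$. Hence:
\begin{equation}
c\av m_L\le\mu_L(h_*)\le C\av m_L~. \label{star}
\end{equation}
Let $\mu_L(h)=z\av m_L\le s_0$. If $h\le h_*$, then $u_L\le1$. Otherwise
\eqref{growth} gives $(h/h_*)^\gamma\le Cz$, so
$u_L\le(h/h_*)^2\le Cz^{2/\gamma}$. This proves the last assertion.
\hfill$\square$

\subparagraph*{The aligned box in a field. --}
From now on $(S)$ is assumed. We use the standard bounds of Potter and Karamata
for regular variation \cite{BGT}. Green function estimates \cite{LL} give
$\rho_n(x)\le C(n/d(x))^\Delta$. They also show that $\rho_n$, as a function of
$x/n$, converges locally uniformly in $D$ to a smooth positive function $\rho$.

\paragraph*{Switching on the field. --}
For continuous $\varphi\ge0$ on $\overline D$, we claim the joint convergence in
law:
\begin{equation}
\Xi_n(\varphi)\equiv h_n\sum_{x\in\Lambda_n}\varphi(x/n)e^{i\theta_x}
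\longrightarrow V(\rho\varphi)\equiv{\cal C}(\varphi)+i{\cal S}(\varphi)~.
\label{xi}
\end{equation}
The right side is well defined, since $\rho\in L^2(D)$ and the two-point kernel
of $V$ is at most $C|x-y|^{-2\Delta}$.

Because $\av{{\bf S}_x\cdot{\bf S}_y}\ge0$, we have
$\|V_n(\varphi_1)\|_2\le\|V_n(\varphi_2)\|_2$ whenever
$|\varphi_1|\le\varphi_2$. Uniform approximation by smooth functions therefore
gives \eqref{xi} for compactly supported $\varphi$, with bounded second moments.
In particular, in the box $\Lambda_\ell$, the sum of the spins over
$|x|_\infty\le\ell/2$ has root mean square at most $C\ell^2a_\ell$.

It remains to control the boundary layer. For dyadic $\ell$, cover the sites
with $\ell\le d(x)<2\ell$ by $O(n/\ell)$ squares of radius $\ell/2$ centered at
such sites $y$. Pinning the complement of $y+\Lambda_\ell$ increases the second
moment of each piece. So the layer $d(x)<\epsilon n$ contributes to
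$\|\Xi_n(\varphi)\|_2$ at most:
\[
Ch_n\sum_{\ell\le\epsilon n}n\ell a_\ell
\le C\sum_{\ell\le\epsilon n}(\ell/n)^{1/2}\le C\epsilon^{1/2}~,
\]
where the sums are dyadic and we used $a_\ell\le C(n/\ell)^{1/2}a_n$. This
proves \eqref{xi}.

Next, merge all pinned sites into one freely rotating spin. The law of
$|\Xi_n(\varphi)|$ is unchanged, and the Lee-Yang bound applies to the merged
graph. Hence every exponential moment of $|\Xi_n(\varphi)|$ is bounded in $n$,
and we may pass to the limit in a field. Let $\av\cdot_t$ be the law of $\Theta$
reweighted by $e^{t{\cal C}(1)}$. Whenever $h/h_n\to t>0$,
\begin{align}
h\sum_x\varphi(x/n)\av{S_x^\parallel}&\longrightarrow t\av{{\cal C}(\varphi)}_t~,
\notag\\
h\sum_x\varphi(x/n)\,b_n(x)&\longrightarrow{\cal B}_t(\varphi)\equiv
t\av{{\cal C}(\varphi)}_t-t^2\av{{\cal S}(\varphi){\cal S}(1)}_t~. \label{B}
\end{align}

\paragraph*{The isotherm. --}
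Fix a continuous $\psi\ge0$ of integral 1, supported in $[-1/2,1/2]^2$. Put
$\Gamma(t)=t\av{{\cal C}(\psi)}_t$ and $E(t)={\cal B}_t(\psi)$. Monotonicity in
the field gives $\Gamma(t)\ge t\int\rho\psi$. As $\psi\le C\phi^2$,
Eq.\eqref{hardy} gives $0\le E(t)\le C$.

Take $h=h_k$ and $n=\lfloor Rk\rfloor$, so that $h/h_n\to t=R^{2-\Delta}$ as
$k\to\infty$. Averaging \eqref{sandwich} with the weight $\psi$ shows that all
limit points of $k^2h_k\mu(h_k)=\mu(h_k)/a_k$ lie in:
\[
\big[\,R^{-2}(\Gamma(t)-E(t))\,,\;R^{-2}\Gamma(t)\,\big]~.
\]
This interval has length $O(R^{-2})$, and lies in $(0,\infty)$ for large $R$.
Since $R$ is arbitrary, $\mu(h_k)/a_k$ has a limit $\omega\in(0,\infty)$.

Now $h_{k+1}/h_k\to1$, while $\mu$ increases and $\mu/h$ decreases. The ratio
limits in $(S)$ then show that $\mu$ is regularly varying, with index
$\Delta/(2-\Delta)=1/\delta$. This proves Theorem 2(a).

Both $\mu_L$ and $\mu$ obey \eqref{sandwich}. With $n=\lfloor L/2\rfloor$ we have
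$u(th_n)\to4\omega t^p$, and so:
\begin{equation}
\limsup_{L\to\infty}|u_L(th_n)-4\omega t^p|\le4E(t)~. \label{torus}
\end{equation}

\paragraph*{Integrability of the boundary effect. --}
A bounded error in \eqref{torus} could still change the power of $z$ in
\eqref{weibull}. We exclude this by proving:
\begin{equation}
\int_0^\infty E(t)\,\frac{dt}t<\infty~. \label{integrable}
\end{equation}
The key is a bound on ${\cal B}_t(\phi)$. This weight vanishes only linearly at
the boundary, whereas the weight $\phi^2$ of \eqref{hardy} vanishes
quadratically. As ${\cal B}_t$ is a continuum quantity, we may compute it from a
Gaussian lattice field.

Let $\Theta_x$, $x\in\Lambda_n$, be centered Gaussian with covariance $G_n/K$,
and let $w_n=n^{-2}e^{G_n(0,0)/2K}$. We first check that
$w_n\sum_x\varphi(x/n)e^{i\Theta_x}$ also has the limit \eqref{xi}, with bounded
exponential moments. We use a martingale argument as in \cite{LRV}. Let
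$\Theta^\tau$ have covariance $K^{-1}\int_\tau^\infty n^2e^{-rn^2{\cal L}}dr$,
with independent increments as $\tau$ decreases. Then:
\[
Y_\tau=n^{-2}\sum_x\rho_n(x)\varphi(x/n)\,
e^{i\Theta_x^\tau+{\rm Var}\,\Theta_x^\tau/2}
\]
is a continuous martingale. It runs from a bounded constant $Y_\infty$ to the
required sum $Y_0$. The return probability on $\mathbb Z^2$ at time $v$ is
$(4\pi v)^{-1}+O(v^{-2})$. Together with $n^2\varepsilon_n\ge4$, this gives
$e^{{\rm Var}\,\Theta_x^\tau}\le C(1+\tau^{-\Delta})$. So the bracket of $Y$
grows at a rate bounded by:
\[
K^{-1}e^{-4\tau}\,n^{-2}\sum_x\rho_n(x)^2\varphi(x/n)^2
e^{{\rm Var}\,\Theta_x^\tau}\le C(1+\tau^{-\Delta})e^{-4\tau}~.
\]
This deterministic bound is integrable. Hence $Y_0$ is uniformly sub-Gaussian,
and $\|Y_0-Y_\tau\|_2\to0$ as $\tau\to0$, uniformly in $n$. For fixed $\tau>0$,
the sine series of $\Theta^\tau$ converges termwise to that of the heat-smoothed
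continuum field, with a uniform Gaussian decay of the coefficients. The Wick
exponential of that field tends to $V$ in $L^2$ as $\tau\to0$. This gives the
stated joint convergence.

Reweight the lattice field by $\exp(h\sum_x\cos\Theta_x)$ with $h=tw_n$, and put
$\Sigma=\sum_y\sin\Theta_y$. We integrate by parts in the single variable
$\Theta_x$, and then in the direction $\sum_y\partial/\partial\Theta_y$:
\begin{align*}
\av{\cos\Theta_x}-h\av{\Sigma\sin\Theta_x}&=K\av{({\cal L}\Theta)_x\Sigma}~,\\
1-h\av{\Theta_x\Sigma}&=K\sum_y({\cal L}1)_y\av{\Theta_x\Theta_y}~.
\end{align*}
Given the absolute values of the field, its signs form a zero-field Ising
ferromagnet. So $\av{\Theta_x\Theta_y}\ge0$ by Griffiths' inequality
\cite{Griffiths}. As ${\cal L}1\ge0$, the second identity gives
$h\av{\Theta_x\Sigma}\le1$.

Multiply the first identity by $h\phi(x/n)$ and sum over $x$. The left side
tends to ${\cal B}_t(\phi)$. The right side is at most
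$K\varepsilon_n\sum_x\phi(x/n)$. Therefore:
\begin{equation}
{\cal B}_t(\phi)\le\frac{\pi^2K}2\int_D\phi=8K\qquad\mbox{for all }t>0~.
\label{8K}
\end{equation}

We return to the XY-model, with $h=th_n$. At the sites $x=(n-d,x_2)$ with
$d\le n/2$ and $|x_2|\le n/2$, we have $\phi(x/n)\ge cd/n$. Eqs.\eqref{depth},
\eqref{B} and \eqref{8K} then give:
\[
\limsup_{n\to\infty}\;h\sum_{1\le d\le n/2}d\,b_d\le C~,
\]
with $C$ independent of $t$. For $d=\lceil rn\rceil$ we have
$h/h_{2d}\to t(2r)^{2-\Delta}$. Also $b_{2d}(x)\le b_d$ wherever
$\psi(x/2d)\ne0$. So \eqref{B}, applied in $\Lambda_{2d}$, gives
$\liminf4d^2hb_d\ge E(t(2r)^{2-\Delta})$. By Fatou's lemma,
\[
\int_0^{1/2}E\big(t(2r)^{2-\Delta}\big)\frac{dr}r\le C~.
\]
Changing variable and letting $t\to\infty$ proves \eqref{integrable}.

\subparagraph*{From the field to the density. --}
We prove \eqref{local} along any sequence of pairs $(L,h)$ with $h\to0$ and
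$u\to\infty$. This covers Theorem 2(b). Indeed, $s\to0$ forces $h\to0$, by
comparison with an isolated spin. By \eqref{star}, $s/\av m_L\to\infty$ forces
$h\ge h_*$ eventually, and $u_L\ge Nh_*s\to\infty$.

\paragraph*{Complex fields. --}
Regular variation gives $f(h)\sim h\mu(h)/p$. With \eqref{size}, we get:
\begin{equation}
F_L(h\zeta)/u\longrightarrow\zeta^p/p \label{vitali}
\end{equation}
for real $\zeta>0$. By \eqref{analytic} and Vitali's theorem, \eqref{vitali}
holds locally uniformly on $\re\zeta>0$.

The Lee-Yang product shows that $|Z_L(v+iy)|$ increases with $v\ge0$. Since
$1<p<2$, we can fix $\epsilon\in(0,1)$ with $\re(\epsilon+i)^p<0$. Apply
\eqref{vitali} at this point, with $|y|$ in the role of $h$. We obtain constants
$r_0,U_0>0$ such that:
\begin{equation}
|Z_L(v+iy)|\le e^{-c\,u(|y|)}\quad\mbox{if}\quad
0\le v\le\epsilon|y|~,\quad|y|\le r_0~,\quad u(|y|)\ge U_0~. \label{middle}
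\end{equation}

For larger frequencies, choose at least $N/5$ pairwise non-adjacent sites, and
condition on all other spins. For $0\le h\le1$ the chosen spins are independent,
each in a field of strength at most $4\beta+1$. At $|{\bf q}|\ge r_0$, each has a
characteristic function bounded by $\min\{1-c,C|{\bf q}|^{-1/2}\}$, by
compactness and stationary phase. So, for large $N$,
\begin{equation}
\int_{|{\bf q}|\ge r_0}\big|\av{e^{i{\bf q}\cdot{\bf M}}}\big|\,d^2q
\le Ce^{-cN}~. \label{far}
\end{equation}
In particular $\bf M$ has a continuous density.

\paragraph*{Fourier inversion. --}
By rotation invariance and analytic continuation, the density of $h{\bf M}$ in
the field $h$, at its mean $(u_L,0)$, is:
\[
{\cal J}=\int e^{-ik_1u_L}\,\frac{Z_L(h\zeta)}{Z_L(h)}\,\frac{d^2k}{4\pi^2}~,
\qquad\zeta^2=(1+ik_1)^2-k_2^2~,\quad\re\zeta\ge0~.
\]
Here $(\re\zeta)^2-(\im\zeta)^2=1-|k|^2$ and $\re\zeta\,\im\zeta=k_1$. It follows
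that $\re\zeta\le1$, that $\zeta=1$ only for $k=0$, and that
$|k|^2-1\le(\im\zeta)^2\le|k|^2$. We split the integral into four regions, with
$k_0$ small and fixed.

$\bullet$ $|k|\le k_0$. Here $\zeta=1+ik_1-k_2^2/2+O(|k|^3)$. By \eqref{vitali},
the logarithm of the integrand is
$-\frac u2(1+o(1))(k_1^2/\delta+k_2^2)+O(u|k|^3)$. This region contributes
$(1+o(1))\sqrt\delta/(2\pi u)$.

$\bullet$ $k_0\le|k|\le2/\epsilon$. In the closed right half-plane, $\re\zeta^p$
decreases strictly with $|\im\zeta|$. By compactness,
$\re(\zeta+\epsilon')^p\le1-c$ throughout this region, for a small
$\epsilon'>0$. Since $|Z_L(h\zeta)|\le|Z_L(h(\zeta+\epsilon'))|$,
Eq.\eqref{vitali} bounds the integrand by $e^{-cu}$.

$\bullet$ $2/\epsilon\le|k|\le r_0/h$. Here $|k|/2\le|\im\zeta|\le|k|$, and
$u(h|\im\zeta|)\ge u|k|/2$. Eq.\eqref{middle} bounds the integrand by
$e^{-cu|k|}$.

$\bullet$ $|k|\ge r_0/h$. By \eqref{far} the contribution is at most
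$Ch^{-2}e^{-cN}$. This is $o(1/u)$, because $1/h\le N$ and $u\le N$.

Thus ${\cal J}\sim\sqrt\delta/(2\pi u)$. Removing the field and integrating over
the direction of $\bf M$ gives
$P_L(\mu_L(h))=Nh\cdot2\pi u_L\,{\cal J}\,e^{F_L(h)-u_L}$. This is
\eqref{local}, and proves Theorem 2(b).

\subparagraph*{Inference for the scaling function. --}
Let $n=\lfloor L/2\rfloor$ and ${\bf X}_L=h_n{\bf M}$, in zero field. Since
$F_L\le u_L$, Eq.\eqref{torus} bounds all exponential moments of ${\bf X}_L$.
Take any subsequence along which ${\bf X}_L$ converges in law, to $\bf X$. Put
${\cal F}(t)=\ln\av{e^{tX^\parallel}}=\lim F_L(th_n)$. Then
$|t{\cal F}'(t)-4\omega t^p|\le4E(t)$. As $E$ is bounded and satisfies
\eqref{integrable}, there is a finite $c_0$ such that:
\begin{equation}
{\cal F}(t)=\frac{4\omega}p\,t^p+c_0+o(1)~,\qquad
{\cal F}'(t)\sim4\omega\,t^{1/\delta}~,\qquad t\to\infty~. \label{F}
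\end{equation}
In particular $\bar y=\av{|{\bf X}|}=\lim Nh_n\av m_L$ is positive.

The characteristic function of ${\bf X}_L$ is $Z_L(ih_n|k|)$. Since
$u(h_n|k|)\ge c|k|$ for $|k|\ge1$, Eqs.\eqref{middle} and \eqref{far} show that
it converges in $L^1$. So the planar densities converge uniformly. If $\Pi$ is
the density of $|{\bf X}|$, the scaled densities of Theorem 2(c) converge
locally uniformly to $\Phi(z)=\bar y\,\Pi(\bar yz)$. Every limit $\Phi$ arises in
this way.

We proved \eqref{local} along every sequence with $h\to0$ and $u\to\infty$, so
its error is uniformly small for small $h$ and large $u$. Take $h=th_n$, let
$L\to\infty$, and then $t\to\infty$. We get:
\[
\Pi(y)\sim\sqrt\delta\;t\;e^{-[ty-{\cal F}(t)]}~,\qquad y={\cal F}'(t)~.
\]
The bracket is the Legendre transform of $\cal F$. The transform of
$4\omega t^p/p$ is $\lambda_0y^{\delta+1}$, with
$\lambda_0^{-1}=(\delta+1)(4\omega)^\delta$. Both maximizers tend to infinity
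with $y$. So \eqref{F} gives $ty-{\cal F}(t)=\lambda_0y^{\delta+1}-c_0+o(1)$,
and also $t\sim(\delta+1)\lambda_0y^\delta$. This is \eqref{weibull}, with:
\[
\lambda=\lambda_0\,\bar y^{\,\delta+1}~,\qquad
\kappa=\sqrt\delta\,(\delta+1)\,\lambda\,e^{c_0}~.
\]
The proof of Theorem 2 is complete. \hfill$\square$

\paragraph*{The BKT point. --}
Setting $\delta=15$ gives \eqref{main}. Next, Theorem 2(a) and \eqref{center}
give $\mu(h_n)^{15}/h_n\sim\omega^{15}a_\star^{16}\ln n$, while
$\ln(1/h_n)\sim\frac{15}8\ln n$. The critical isotherm is therefore:
\begin{equation}
\mu(h)\sim B\,[h\ln(1/h)]^{1/15}\quad(h\to0)~,\qquad
B^{15}=\tfrac8{15}\,\omega^{15}a_\star^{16}~. \label{isotherm}
\end{equation}
The logarithm descends from the marginal flow found by Kosterlitz
\cite{Kosterlitz}.

For $s=\mu(h)\to0$ we have $I(s)\sim sh/16$ and
$h\sim s^{15}/[15B^{15}\ln(1/s)]$. In the regime of Theorem 2(b),
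Eq.\eqref{size} gives $\mu_L(h)\sim\mu(h)$, and
$u_L-F_L\sim u/16\sim NI(s)\to\infty$. Hence \eqref{scan} and \eqref{local}
yield:
\begin{equation}
\ln Q_L(s)\sim\ln[sP_L(s)]\sim-\frac{L^2s^{16}}{240\,B^{15}\ln(1/s)}~,
\qquad s\to0~,\quad\frac s{\av m_L}\to\infty~. \label{moderate}
\end{equation}

These formulas confirm the exponent 16 of \cite{PB}, and refine that work in two
ways. First, the approximation \eqref{old} is not exact for any $b_1$, including
the conjectured value $4\pi$: in the tail, $e^{b_1z^2}$ must be replaced by
$z^{15}$. Second, the ratio $h/\mu^{15}$, whose plateau was used there as a
test, decreases to zero like $1/\ln(1/h)$ in the infinite system.

\subparagraph*{Conclusion. --}
Pinning raises the longitudinal magnetization and lowers the transverse
correlations. Through the Ward identity, an aligned box therefore bounds the
periodic XY-model from both sides. This justifies field scanning at every
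temperature. With the results quoted for the box, it gives the Weibull asymptote
\eqref{weibull} at the BKT point and at all low enough temperatures, as well as
the critical laws \eqref{isotherm} and \eqref{moderate}.

We have not proved that the scaling function on the torus is unique, so $\kappa$
and $\lambda$ could depend on the subsequence. The powers 15 and 16 do not, and
Eqs.\eqref{scan}, \eqref{local}, \eqref{isotherm} and \eqref{moderate} hold
without passing to a subsequence.

\end{document}
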